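\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Lifetime of the field-induced plateaus in the Ising antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations, the square lattice Ising antiferromagnet freezes onto one of two magnetization plateaus when it is quenched from infinite temperature in a uniform field $h$.
We prove that both plateaus exist in the thermodynamic limit and last until a time $t_*=e^{\beta\Delta}$, where $\Delta=2\min(h,|h-2|,4-h)$.
For the second plateau we prove that the magnetization and the density of domain walls vanish once $t\gg t_*$, however large the system.
The walls also vanish at zero temperature when $h=2$ or $h=0$.
The case $h=0$ proves a 2002 conjecture of Camia, De Santis and Newman on the ferromagnet.
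\end{abstract}

\maketitle

\section{Introduction}

A deep quench of the Ising model is the standard example of coarsening, but it need not end in the ground state.
Spirin \textit{et al.} found that a finite ferromagnet can be trapped in a striped state \cite{spirin}, and Barros \textit{et al.} related the chance of this to critical percolation \cite{barros}.
Iaizzi discovered a much stronger trap in the antiferromagnet \cite{iaizzi}.
In those simulations the magnetization freezes at $m_1\approx0.0569$ for $0<h<2$ and at $m_2\approx0.283$ for $2<h<4$, with `valleys of ergodicity' beside the plateaus.
That work explained the plateaus by locally stable spin configurations.
It left open the temperature at which they appear and the position of their edges.

In this paper we prove that the plateaus exist and find their lifetime.
For the second plateau this answers both questions at low temperature.
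The hard part is to show that the system orders after the plateau ends.
An array of parallel straight walls is stable on the relevant time scale, so local stability arguments cannot exclude it.
The same obstacle has left it unknown whether the wall density tends to zero in the ordinary zero-temperature ferromagnet \cite{cdn}.

We exclude such arrays in three steps.
First, energy is transported more slowly than by diffusion, so any surviving walls remain evenly spread on a scale $\ell\ll\sqrt t$.
Second, percolation theory confines a fixed fraction of them to regions of size $\ell$.
Third, walls confined on that scale would produce more entropy than the system has available.

\section{The antiferromagnet and its domain walls}

We work on an $L\times L$ torus with $L$ even and $N=L^2$ sites, or on $\Z^2$.
The field $0\le h<4$ is fixed.
Measured from the two N\'eel ground states, the energy is
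\begin{equation}
H=\sum_{\av{x,y}}(1+\sigma_x\sigma_y)-h\sum_x\sigma_x=\sum_b\epsilon_b .
\end{equation}
Here $\epsilon_b=2-h/2$ on a $(++)$ bond, $\epsilon_b=2+h/2$ on a $(--)$ bond, and $\epsilon_b=0$ otherwise.
Let $e=\av H/N$ and $m=\av{\sigma_x}$.

The staggered spin is $\tau_x=(-1)^{x_1+x_2}\sigma_x$.
A \emph{domain} is a nearest-neighbor cluster of constant $\tau$.
A \emph{wall edge} is a dual edge that crosses a $(++)$ or $(--)$ bond.
We write $c,C$ for positive constants depending only on $h$, and $B_n=[-n,n]^2$.
Both $|m|$ and the wall density are at most $Ce$.

Flipping a spin $\sigma_x$ whose cell has $j$ wall edges costs
\begin{equation}
\delta H=8-4j+2h\sigma_x. \label{eq:cost}
\end{equation}
The smallest possible $|\delta H|$ is $\Delta=2\min(h,|h-2|,4-h)$.
We call a $(-)$ spin with $j\ge2$ \emph{crowded}.
Crowded spins are unstable for all $h>0$.

Most rigorous work concerns $h=0$, where $\tau$ is a ferromagnet.
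Ordering is known from sufficiently biased initial states, at zero temperature \cite{fss} and recently at low temperature \cite{gs}.
For the unbiased quench to $T=0$, Camia, De Santis and Newman showed that every local limit is constant or striped, and is constant with probability at least $1/2$ \cite{cdn}.
They conjectured that the stripes have probability zero.
Tessler proved this for a different dynamics that flips whole clusters \cite{tessler}.
For $h>2$ the closest model is the adsorption of diffusing hard squares, whose coarsening has been seen in simulations \cite{wnp}.

\section{Monte Carlo dynamics}

The initial spins are independent and unbiased.
We use the Metropolis algorithm in continuous time, so that one unit of time corresponds to one sweep.
Each site has a rate-one Poisson clock whose rings carry independent uniform marks $U\in[0,1]$.
At a ring, the spin flips if $U\le e^{-\beta\,\delta H}$.
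At $\beta=\infty$ it flips if $\delta H\le0$.
Set
\begin{equation}
t_*=e^{\beta\Delta},
\end{equation}
with $t_*=1$ when $\Delta=0$.

We use three standard facts \cite{liggett}.
\textit{(i)} Over a bounded time, the spins in a fixed box are determined with high probability by the randomness in a larger box, uniformly in $L$ and $\beta$.
\textit{(ii)} The dynamics is attractive in $\tau$. By Harris's theorem \cite{harris}, $\tau$ is therefore \emph{associated} at every time, meaning that increasing events are positively correlated. This property passes to local limits.
\textit{(iii)} The free energy never increases. The entropy per site lies in $[0,\ln2]$, so
\begin{equation}
e(t)\le e(t')+\beta^{-1}\ln2\qquad(t\ge t'). \label{eq:free}
\end{equation}

\section{Results}

In the limits below, no relation between $L$ and the other parameters is assumed, and $L=\infty$ is allowed.

\begin{theorem}[Freezing]\label{t:freeze}
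Let $0<h<2$ or $2<h<4$.
The zero-temperature quench on $\Z^2$ converges almost surely to a frozen state $\sigma^\infty$, whose law depends only on which interval contains $h$.
All its domains are finite, and its magnetization, $m_1$ or $m_2$, is strictly positive.
If $L,\beta,t\to\infty$ with $t/t_*\to0$, then $\sigma(t)$ converges locally in law to $\sigma^\infty$.
So does the final state at $\beta=\infty$ as $L\to\infty$.
\end{theorem}

\begin{theorem}[Ordering]\label{t:order}
Let $h=0$ or $2\le h<4$.
If $L,\beta\to\infty$ with $t/t_*\to\infty$, then $e(t)\to0$.
Hence $m\to0$, and $\sigma(t)$ converges locally in law to the equal mixture of the two N\'eel states.
For $h=0$ and $h=2$ one may take $\beta=\infty$.
\end{theorem}

The proof at $h=0$ is unchanged if zero-energy flips have rate $1/2$.
That case is the conjecture of Ref.~\cite{cdn}.

For a run of length $t=e^{a\beta}$ with $a>0$, the two theorems give the limiting magnetization curve on $2\le h<4$:
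\begin{equation}
m\to\begin{cases}
m_2,&2+a/2<h<4-a/2,\\
0,&h<2+a/2\ \text{ or }\ h>4-a/2.
\end{cases}\label{eq:curve}
\end{equation}
Each valley thus extends a distance $\frac12T\ln t$ into the second plateau.
Equivalently, the plateau appears below $T^*\sim\Delta/\ln t$.

For the first plateau we prove a weaker converse.
Its finite domains dissolve once $t\gg\beta t_*$, so the frozen pattern again has activation energy exactly $\Delta$.

\begin{theorem}\label{t:first}
Let $0<h<2$ and $L>n+2$.
Let $P_n(t)$ be the probability that the domain of the origin has at most $n$ sites. Then
\begin{equation}
\frac1t\int_0^tP_n(t')\,dt'\le C_n\left(\frac{\beta t_*}{t}+e^{-\beta(4-2h)}\right).
\end{equation}
\end{theorem}

\section{Local configurations}

This section collects the tools for the proofs.
The three lemmas are proved in the appendices.

\subsection{Circuits}

A \emph{circuit} is a closed sequence of sites in which consecutive sites share a plaquette.

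\begin{lemma}\label{l:circuit}
Suppose that the law of $\sigma$ on $\Z^2$ has all the lattice symmetries and that $\tau$ is associated.
There is a universal $c_0>0$ such that, for every $\ell\ge1$, the following has probability at least $c_0$: some circuit in $B_{C\ell}$ surrounds $B_\ell$, and each of its sites has $\tau=+1$ or is crowded.
If the law is also invariant under a global spin flip, we may require $\tau=+1$ at every site of the circuit.
\end{lemma}

\subsection{Three zero-temperature chains}

For $2<h<4$, Eq.~\eqref{eq:cost} shows that a state is frozen exactly when no two $(-)$ spins are adjacent and every $(+)$ spin has a $(-)$ neighbor.
Regard the $(-)$ spins as particles.
A \emph{private neighbor} of a particle is an adjacent site that touches no other particle.
In the \emph{hard-square chain}, a particle with $k\ge1$ private neighbors is replaced by particles on all $k$ of them, at rate
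\begin{equation}
\lambda_k=\frac k2\,\mathbf 1_{h\le3}+\frac{k}{k+1}\,\mathbf 1_{h\ge3}. \label{eq:rates}
\end{equation}
The new state is again frozen.
For $k=1$ the move is a hop.
After a hop the old site is the particle's only private neighbor, so the reverse hop has the same rate.
We start this chain from the final state of the zero-temperature quench.

\begin{lemma}\label{l:chain}
Let $2<h<4$ and fix $M>0$.
As $L,\beta\to\infty$, $\sigma(Mt_*)$ converges locally in law to the hard-square chain on $\Z^2$ at time $M$.
\end{lemma}

In the rest of this section, the dynamics is one of three chains: the hard-square chain, or the $T=0$ dynamics at $h=0$ or at $h=2$.
Each has local moves, with nonzero rates between $c$ and $C$.
A \emph{neutral} move conserves $H$ and has the same rate as its reverse.
Every other move is \emph{dissipative} and lowers $H$ by at least $c$.

\subsection{Walls as words}

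Orient each wall edge with $\tau=+1$ on its left.
We read a directed path of wall edges as a word, extending the familiar description of an interface by an exclusion process \cite{spohn}.
There are four \emph{principal letters}, which we identify with their displacements.
Below, $u$ and $v$ are perpendicular principal letters, and $\bar u=-u$.

For $h=0$, the letters are single steps, and all are principal.
Flipping the cell at a corner gives
\begin{equation}
uv\leftrightarrow vu. \label{eq:swap}
\end{equation}
The word $uv\bar u$ covers three sides of a cell, so it allows a dissipative flip.

For $h\ge2$, call a dual vertex even if the site to its northeast is even.
A letter is a path of two steps from an even vertex.
Horizontal steps from an even vertex cross $(++)$ bonds, and vertical steps cross $(--)$ bonds.
At odd vertices the roles are reversed.
There are three kinds of letter.
\begin{itemize}
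\item A horizontal step followed by a vertical one is principal. Its displacement is $(\pm1,\pm1)$, and it crosses two $(++)$ bonds.
\item Two equal steps form an \emph{axis letter}, which crosses one $(--)$ bond. We write it as $[uv]$, where $u+v$ is its displacement.
\item A vertical step followed by a horizontal one turns around a crowded spin, and so allows a dissipative flip.
\end{itemize}
The word $uv$ now covers three sides of a $(+)$ cell.
At $h=2$, flipping that cell replaces the three sides by one $(--)$ edge.
Flipping either cell of that edge expands it again.
The rule is therefore
\begin{equation}
uv\leftrightarrow[uv]\leftrightarrow vu. \label{eq:swap2}
\end{equation}
The word $u\bar u$ encloses a single $(+)$ spin and allows a dissipative flip.
In the hard-square chain only principal letters occur, $u\bar u$ does not occur, and Eq.~\eqref{eq:swap} is one hop.

Other walls can obstruct these rules, but only by permitting dissipation.
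Each additional wall edge on the flipped cell lowers the cost \eqref{eq:cost} by $4$.
Likewise, a particle that cannot make the required hop has $k\ge2$.
Thus \emph{each rewriting is either a neutral move that leaves all other wall edges in place, or a dissipative move is available there.}

We say that there is a \emph{defect} at a given place if a dissipative move becomes available nearby after at most ten nearby neutral moves.
Here and below, `near' means within a fixed, sufficiently large distance.

\subsection{Three estimates}

A \emph{cross} is a dual vertex where four wall edges meet.
A vertex is \emph{bad} if it is a cross or, when $h=2$, a corner of the cell of a crowded spin.
Cutting the walls at all bad vertices leaves directed paths and loops, which we call \emph{arcs}.
On the torus we measure their diameters after lifting them to the plane.

Let $\mu$ be a translation-invariant law on the states of the chain on the torus, and let $q$ denote the transition rates.
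Let $s$ and $r$ be the mean rates per site of neutral and dissipative moves.
Define
\begin{equation}
I=\frac1N\sum_{\sigma\to\sigma'\ \rm neutral}q(\sigma,\sigma')\left(\sqrt{\mu(\sigma)}-\sqrt{\mu(\sigma')}\right)^2,\qquad D=I+r .
\end{equation}

\begin{lemma}\label{l:walls}
For every such $\mu$, the following hold.

(a) A given vertex is bad with probability at most $C(\sqrt D+L^{-2})$.

(b) For each $\eta>0$ there are $C_\eta$ and $L_\eta$, independent of $\mu$, such that $s\le\eta+C_\eta D$ when $L\ge L_\eta$.

(c) For $K\ge1$, the density of edges on arcs of diameter at most $K$ is at most $C(K\sqrt D+KL^{-2}+s)$.
\end{lemma}

At $h=0$, part (b) is a form of the result of Ref.~\cite{cdn} that corners disappear.
Part (c) is what controls long straight walls.

\section{Explanation of the lifetime}

\subsection{$t\ll t_*$}

We prove Theorem~\ref{t:freeze}.
The signs of the costs \eqref{eq:cost} are constant on each interval of $h$, and hence so is the $T=0$ dynamics.
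Every flip releases at least $\Delta$.
By translation invariance, the mean number of flips at a site is at most $e(0)/\Delta$, as in Ref.~\cite{nns}.
So $\sigma^\infty$ exists, and every flip from it costs at least $\Delta$.
In particular it has no crowded spins.

By Lemma~\ref{l:circuit}, with probability at least $c_0$ every box is surrounded by a circuit with $\tau=+1$.
This event is invariant under even translations.
The state $\sigma^\infty$ is a translation-covariant function of independent variables, so the event has probability one.
A unit translation gives the same for $\tau=-1$.
All domains are therefore finite.
(A similar picture of finite stable domains holds for the ferromagnet on the hexagonal lattice \cite{cns}.)

Since there are no crowded spins, each plaquette has at most two $(-)$ spins.
Thus $m\ge0$, with equality only if almost surely every plaquette has exactly two.
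In that case no wall could turn, which is impossible when domains are finite.
Hence $m_1,m_2>0$.

Now fix $n$ and $\eta>0$.
Choose $R$ and then $t_0$ so that, with probability at least $1-\eta$, the domains of $\sigma^\infty$ meeting $B_n$ lie in $B_R$ and the $T=0$ process equals $\sigma^\infty$ on $B_R$ at time $t_0$.
By \textit{(i)}, for large $L$ and $\beta$ the actual process has the same property with probability at least $1-2\eta$.

While the spins of one of these domains are unchanged, changes outside it can only reduce $j$ for its cells.
The first flip in the domain therefore costs at least $\Delta$, whatever happens elsewhere.
The chance of such a flip by time $t$ is at most $|B_R|\,t/t_*$, and is zero at $\beta=\infty$.
This proves the theorem. \qed

\subsection{$h=0$, $h=2$ and the second plateau}

We prove Theorem~\ref{t:order}.
Fix $M$.
By Eq.~\eqref{eq:free}, $\limsup e(t)\le\lim e(Mt_*)$.
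By Lemma~\ref{l:chain}, or by \textit{(i)} when $h=0,2$, the right side is the energy of one of the three chains on $\Z^2$ at time $M$.
That energy decreases to a limit $e_\infty$ as $M\to\infty$.
It suffices to show that $e_\infty=0$.

From now on, $t$ and $e(t)$ refer to the chain on $\Z^2$.
Its law at any fixed time is symmetric and associated, being a local limit of Metropolis laws.
It is also ergodic, being a translation-covariant function of independent variables.
We compute on the torus and let $L\to\infty$ before any other limit.
Local expectations then converge to those on $\Z^2$, uniformly over bounded times.

\textit{Entropy budget.}
Let $S\in[0,\ln2]$ be the entropy per site of the law $\mu$ at time $t$.
The master equation gives
\[
\dot S=\frac1N\sum_{\sigma\to\sigma'}q(\sigma,\sigma')\,\mu(\sigma)\ln\frac{\mu(\sigma)}{\mu(\sigma')} .
\]
Neutral moves contribute at least $2I$, because $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$.
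Each state has at most $CN$ predecessors, so by the log-sum inequality the dissipative moves contribute at least $-r\ln(C/r)$.
Since $r\ln[1/(rt^2)]\le t^{-2}$, we obtain
\begin{equation}
D\le\tfrac12\dot S+Cr\ln t+t^{-2}\qquad(t\ge3). \label{eq:entropy}
\end{equation}
Also $\int_0^\infty r\,dt\le C$, because dissipative moves use up energy.

On $\Z^2$ there are arbitrarily large times $t_2$ with
\[
\int_3^{t_2}\sqrt t\;r\ln t\,dt\le\sqrt{t_2}.
\]
To see this, multiply both sides by $t_2^{-3/2}/\ln t_2$ and integrate over $t_2$.
The left side gives at most $2\int r\,dt<\infty$, while the right side diverges.
For such a $t_2$ and large $L$, Eq.~\eqref{eq:entropy} and an integration by parts give
\[
\int_3^{t_2}\sqrt t\,D\,dt\le C\sqrt{t_2}.
\]
It follows that, for some $t_1\in[t_2/2,t_2]$,
\begin{equation}
D(t_1)\le\frac{C}{t_2},\qquad
\int_3^{t_2}\sqrt D\,dt\le C\sqrt{t_2},\qquad
\int_3^{t_2}D\,dt\le C\ln t_2 . \label{eq:budget}
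\end{equation}
The second bound uses the Cauchy--Schwarz inequality.
The third comes directly from Eq.~\eqref{eq:entropy}.

\textit{The energy stays evenly spread.}
Fix $\eta\in(0,1)$ and choose $t_0\ge3$ with $e(t_0)\le e_\infty+\eta$.
Put
\[
\ell=\lceil\eta^{1/4}\sqrt{t_2}\,\rceil .
\]
Below, $o(1)$ refers to $L\to\infty$ followed by $t_2\to\infty$.
Let $F=\sum_bg_b\epsilon_b$, where $g$ is a tent function on $B_{\ell/2}$ normalized by $\sum_bg_b=2$.
Then $\av F$ is the energy per site, $0\le g\le C\ell^{-2}$, and $|\nabla g|\le C\ell^{-3}$.
Put $f=(F-e(t_0))_+$.
By ergodicity, $\av f_{t_0}=o(1)$.

Only $O(\ell^2)$ local moves affect $f$.
A neutral move merely shifts energy between nearby bonds, so it changes $f$ by at most $C\ell^{-3}$.
For the same reason a dissipative move raises $f$ by at most $C\ell^{-3}$.
Pair each neutral move with its reverse.
The pair contributes to $d\av f/dt$ only through its net probability current.
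By translation invariance and Cauchy--Schwarz, each specified flip or hop satisfies
\[
\sum_\sigma q(\sigma,\sigma')\,|\mu(\sigma)-\mu(\sigma')|\le C\sqrt{Is},
\]
where the sum is over the states in which it is neutral.
Lemma~\ref{l:walls}(b) now gives
\begin{equation}
\frac{d\av f}{dt}\le\frac C\ell\left(\sqrt{Is}+r\right)\le\frac C\ell\left(\sqrt{\eta D}+C_\eta D\right),
\end{equation}
after enlarging $C_\eta$.
Integrating with Eq.~\eqref{eq:budget} yields $\av f_{t_1}\le C\eta^{1/4}+o(1)$.
Since $\av F_{t_1}\ge e(t_0)-\eta-o(1)$, downward deviations are small as well:
\begin{equation}
\av{(e(t_0)-F)_+}_{t_1}\le C\eta^{1/4}+o(1). \label{eq:even}
\end{equation}

\textit{Confinement.}
Let $\mathcal A$ be the circuit event of Lemma~\ref{l:circuit} at time $t_1$ and scale $\ell$.
For $h=0$ we use the version without crowded spins.
Equation~\eqref{eq:even} gives
\begin{equation}
\av{F\mathbf 1_{\mathcal A}}\ge c_0e_\infty-C\eta^{1/4}-o(1). \label{eq:lower}
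\end{equation}

Draw the circuit as a polygon.
If a diagonal step passes through a dual vertex that is not bad, then both its ends and a third site of the plaquette have $\tau=+1$.
Reroute the step through that site.
The resulting curve meets the walls only at bad vertices, or along sides of a crowded cell, which have both ends bad.
So on $\mathcal A$ every arc that contributes to $F$ has diameter at most $C\ell$.
Lemma~\ref{l:walls}(b,c) and Eq.~\eqref{eq:budget} then give
\begin{equation}
\av{F\mathbf 1_{\mathcal A}}\le C\left(\ell\sqrt{D(t_1)}+\eta\right)+o(1)\le C\eta^{1/4}+o(1).
\end{equation}
Comparing with Eq.~\eqref{eq:lower}, we find $c_0e_\infty\le C\eta^{1/4}$.
Since $\eta$ was arbitrary, $e_\infty=0$.
Every local limit is thus a mixture of N\'eel states, and translation invariance makes their weights equal. \qed

\subsection{First plateau}

We prove Theorem~\ref{t:first}.
Take a maximal horizontal segment in the top row of a domain with at most $n$ sites.
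Its spins alternate in sign.
If they are flipped from left to right, each has $j\ge2$ when its turn comes, and the last has $j\ge3$.
By Eq.~\eqref{eq:cost}, each consecutive pair has total cost at most zero, and the whole segment releases at least $4-2h$.

Within a pair we are free to choose the order.
If the left spin is $(-)$, flipping it first lowers the energy.
Otherwise we can start with the left spin, at cost at most $2h$, or with the right spin, at cost at most $4-2h$.
This gives a path $\sigma^0,\dots,\sigma^k$ with $k\le n$, along which $H$ never exceeds $H(\sigma^0)+\Delta$.

Let $\pi$ be the Gibbs measure and $\mu$ the law of the Metropolis dynamics at a given time.
Put $\psi=\sqrt{\mu/\pi}$, write $\sigma^{(x)}$ for $\sigma$ flipped at $x$, and set
\[
I_\beta=\sum_\sigma\min[\pi(\sigma),\pi(\sigma^{(x)})]\,[\psi(\sigma)-\psi(\sigma^{(x)})]^2 .
\]
This does not depend on $x$.
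The entropy per site of $\mu$ relative to $\pi$ is initially at most $2\beta$, and it decreases at rate at least $2I_\beta$.
Hence $\int_0^\infty I_\beta\,dt\le\beta$.

Write $\psi(\sigma^0)$ as $\psi(\sigma^k)$ plus the increments along the path.
Square this, multiply by $\pi(\sigma^0)$, and sum over $\sigma^0$.
Since $\pi(\sigma^0)\le t_*\pi(\sigma^i)$ for all $i$, and there are only finitely many local patterns and paths,
\[
P_n\le C_n\left(e^{-\beta(4-2h)}+t_*I_\beta\right).
\]
Averaging over time proves the theorem. \qed

\section{Conclusions}

Both plateaus survive the thermodynamic limit, and both frozen patterns have activation energy $\Delta$.
The second plateau is followed by complete local N\'eel order, which gives the magnetization curve \eqref{eq:curve}.
The same ordering occurs at $h=0$ and $h=2$ with no thermal activation.
Arrays of straight walls are stable in all three chains, but an unbiased quench does not produce them with positive density.

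We have not proved that $m\to0$ after the first plateau ends.
For $0<h<2$ a single thermal flip can unzip a thin domain of any length.
We therefore lack an analog of Lemma~\ref{l:chain}, which supplied the ergodicity at time $t_0$.
We also have not derived the numerical values of $m_1$ and $m_2$.
Finally, Lemma~\ref{l:walls}(b) rests on compactness, so our proof gives no rate of decay.
The expected law $e\sim t^{-1/2}$ remains open.

\appendix

\section{Circuits}

We prove Lemma~\ref{l:circuit} using the following theorem of K\"ohler-Schindler and Tassion \cite{kst}.
Consider an associated bond percolation on the square lattice that has all the lattice symmetries.
If it crosses $[-3n,3n]\times[-n,n]$ the short way with probability $p$, then it crosses the long way with probability at least $\Psi(p)$.
Here $\Psi$ is a universal increasing homeomorphism of $[0,1]$.

Suppose also that the duals of the closed bonds are contained in a translate of a process with the same law.
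When a short crossing fails there is a long dual crossing, so $1-p\le p$.
Four long crossings form a closed path around a box.
By association, this path exists with probability at least $c_0=\Psi(1/2)^4$.

For the first claim, use the square lattice of even sites, whose bonds are plaquette diagonals.
Open a diagonal if both its ends have $\sigma=+1$, or if an odd site of its plaquette has $\sigma=-1$.
This rule is increasing in $\tau$.
If a diagonal is closed, both odd sites have $\sigma=+1$.
The odd diagonal is then open under the same rule with the sublattices exchanged, as required.

Consider a site $x$ with $\tau_x=\sigma_x=-1$ on a closed path of open diagonals.
Each of the two plaquettes used at $x$ contains an odd $(-)$ neighbor of $x$.
Unless $x$ is crowded, these are the same site $y$, which has $\tau_y=+1$.
Replacing each such $x$ by $y$ gives the circuit.

For the second claim, open the four sides of every cell with $\tau=+1$.
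Spin-flip invariance gives this process all the lattice symmetries.
The dual of a closed edge joins two sites with $\tau=-1$.
It therefore belongs to the process built from $-\tau$, shifted by $(\frac12,\frac12)$.
Choosing a cell with $\tau=+1$ beside each edge of the closed path gives the circuit. \qed

\section{Mapping onto hard squares}

We prove Lemma~\ref{l:chain}.
A \emph{star} is a $(-)$ spin together with four $(+)$ neighbors.
In a frozen state every site belongs to a star.
Call a ring \emph{thermal} if its mark is at most $e^{-\beta\Delta}$.
In units of $t_*$, thermal rings have rate one per site.
By Eq.~\eqref{eq:cost}, a star can be broken only by a thermal ring at one of its own sites.

Consider a flip of cost $\Delta$ in a frozen state, followed by relaxation at $T=0$.
For $h\le3$, the flip can add a particle at any of the $k$ private neighbors of a particle.
The two adjacent particles are then equally likely to be removed first.
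If the old one goes, its remaining private neighbors fill.
For $h\ge3$, the flip can remove a particle, which frees its own site and its $k$ private neighbors.
With probability $k/(k+1)$ a private neighbor fills first, and then all of them fill.
These outcomes give Eq.~\eqref{eq:rates}, and they lie within distance $2$ of the ring.

Drive the Metropolis process and the hard-square chain by the same thermal rings in a fixed box $B_R$.
Three things hold with probability tending to one.
By the proof of Theorem~\ref{t:freeze}, both processes equal $\sigma^\infty$ on $B_R$ just before the first of these rings.
No ring in $B_R$ before time $Mt_*$ permits a flip of cost greater than $\Delta$.
The gaps between the thermal rings exceed any fixed time.

Define a contaminated set $Z$, initially the complement of $B_{R-2}$.
Each thermal ring in $B_R$ within distance $10$ of $Z$ adds its $10$-neighborhood to $Z$.
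We claim that, just before each thermal ring, every site outside $Z$ lies in a star common to both processes.
A ring within distance $10$ of $Z$ breaks only stars that become contaminated.
Any other ring occurs where the processes agree and are frozen.
The surrounding stars confine its relaxation, which ends before the next ring with probability tending to one.
We couple the two outcomes to be equal, and the claim follows by induction.

For $Z$ to reach a fixed box by time $Mt_*$, there must be a time-ordered chain of $k\ge cR$ thermal rings.
It starts near the boundary, and each ring is within distance $20$ of the one before.
The probability of this is at most $CR\sum_{k\ge cR}(CM)^k/k!$, which vanishes as $R\to\infty$. \qed

\section{Estimates on walls}

We prove Lemma~\ref{l:walls}.
Suppose that a specified flip or hop $\sigma\mapsto\sigma'$ is neutral on an event $A$ and maps it into $A'$.
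Translation invariance and the triangle and Cauchy--Schwarz inequalities give
\begin{equation}
\sqrt{\mu(A)}\le\sqrt{\mu(A')}+C\sqrt I,\qquad
\sum_{\sigma\in A}|\mu(\sigma)-\mu(\sigma')|\le C\sqrt I. \label{eq:move}
\end{equation}
The same bounds hold for a bounded sequence of moves.
In particular, a defect at a given place has probability at most $CD$.

\subsection{Bad vertices}

Crowded spins are defects at $h=2$, so we need only treat crosses.
By translation invariance it is enough to count those at even vertices.

A \emph{U-turn of length} $j\ge1$ is a word $uv^jw$ with $w=\bar u$ or $w=[\bar uv]$.
Let $p_k$ be the largest probability, over $u$, $v$ and starting vertices, of a U-turn of length at most $k$.
A U-turn of length one is a defect.
The rewriting $uv\to vu$ shortens any longer U-turn, unless there is a defect at its start.
Equation~\eqref{eq:move} gives $\sqrt{p_k}\le\sqrt{p_{k-1}}+C\sqrt D$, so
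\begin{equation}
p_k\le Ck^2D. \label{eq:uturn}
\end{equation}
The same bound holds for reversed U-turns $wv^ju$ that end at a given vertex.

At a cross $z$ with no nearby defect, the arriving letters are some $u,\bar u$ and the departing letters are $v,\bar v$.
For $h=0$ this is immediate.
For $h\ge2$ the four spins must be $(+)$, so the walls arrive vertically and leave horizontally.
After expanding axis letters, the arrivals are $(\alpha,1)$ and $(\alpha',-1)$, and the departures have opposite first coordinates.
No departure may be opposite to an arrival.
This forces $\alpha'=-\alpha$, with departures $(-\alpha,1)$ and $(\alpha,-1)$.
Any one of the four letters thus determines the others.
An axis letter has two different expansions, so none can have been present.

Fix a large integer $k\le cL$.
Discard the crosses that have a defect within distance $Ck$.
Also discard those at which the middle run of a U-turn of length at most $k$ starts, or that of a reversed one ends.
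By Eq.~\eqref{eq:uturn}, the discarded crosses have density at most $Ck^2D$.

Suppose that a path leaving a remaining cross reads $v^jw$, with $1\le j\le k$ and $w\ne v$.
Since there is no defect, $w$ is one of $u$, $\bar u$, $[uv]$ and $[\bar uv]$.
One of the two arriving letters then completes a U-turn, which we have excluded.
So every outgoing path repeats its first letter $k$ times.
Such a leg contains no other cross, since a cross would offer a second continuation.
The same holds for the incoming legs.

Each remaining cross is therefore the center of an X with four straight arms of length $k$ and no other cross.
If two centers were within distance $ck$, perpendicular arms would meet and create another cross.
The remaining crosses thus have density at most $C/k^2$.
Taking $k$ of order $\min(D^{-1/4},L)$ proves (a).
(If this quantity is bounded, (a) is trivial.)

\subsection{Neutral moves}

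Since $s\le C$, a failure of (b) would give a sequence of laws with $L\to\infty$, $D\to0$ and $s\ge\eta$.
Take a local limit $\mu$ on $\Z^2$.
It is translation invariant and has $s\ge\eta$.
Almost surely it admits no dissipative move and, by (a), has no cross.
By Eq.~\eqref{eq:move}, neutral moves preserve $\mu$.
So no finite sequence of them produces a cross or a dissipative move, and no rewriting is ever obstructed.

We count $[uv]$ as containing both $u$ and $v$.
No wall contains two opposite letters, since a closest pair could be brought together to allow a dissipative move.
Each wall is therefore a doubly infinite monotone word in two perpendicular letters $u,v$.

A letter that occurs on a wall occurs infinitely often in both directions.
Otherwise every edge of the wall could send a unit of mass to the first or last occurrence.
The mean mass received per site would be infinite and the mean mass sent finite, contrary to translation invariance.

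Suppose that a wall contains both $u$ and $v$.
Rearranging a long stretch from $u^pv^{p'}$ to $v^{p'}u^p$ then flips every cell in any prescribed box.
Any other wall would obstruct this, so the wall is the only one.
But a single monotone wall has only $O(n)$ edges in $B_n$, so by translation invariance this event has probability zero.

Hence almost surely every wall repeats one principal letter, and this remains true after any neutral move.
Two different configurations of this kind cannot differ in only finitely many edges.
So no neutral move is available and $s=0$.
This contradiction proves (b).

\subsection{Small arcs}

Fix a principal letter $u$.
For a vertex $z$ on an arc, define
\[
\varphi(z)=\min\left\{K+1,\ \sup_{z'}\frac{(z-z')\cdot u}{|u|^2}\right\},
\]
where $z'$ ranges over that arc.
Along any letter, $\varphi$ changes by at most one.
Along a letter $u$ it never decreases, and it increases by one if the arc has diameter at most $K$.
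The number of letters $u$ on such arcs is therefore at most
\begin{equation}
\sum_{\rm runs}\left[\varphi({\rm end})-\varphi({\rm start})\right], \label{eq:runs}
\end{equation}
where the sum is over maximal runs of $u$ on all arcs.
Runs that close around the torus are omitted, since their lifted arcs are unbounded.

Call $z$ a \emph{head} if the arc reads $uw$ from $z$ with $w\ne u$, and a \emph{tail} if it reads $wu$.
Away from bad vertices, each run begins in a tail and ends in a head.
A move is available near every head, tail and non-principal letter.
Each of these therefore has density at most $C(s+r)$.
With part (a), the mean of Eq.~\eqref{eq:runs} per site is at most
\begin{equation}
\frac1N\sum_z\av{\varphi(z)(\mathbf 1_{z\ \rm head}-\mathbf 1_{z\ \rm tail})}+C\left(s+K\sqrt D+KL^{-2}\right). \label{eq:heads}
\end{equation}

In the absence of a defect, at most two neutral moves exchange $uw$ and $wu$.
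For $w=v$ this is Eq.~\eqref{eq:swap} or \eqref{eq:swap2}.
For $w=[uv]$ it is $u[uv]\leftrightarrow uvu\leftrightarrow[uv]u$.
Every other $w$ gives a defect.
Call a head or tail \emph{regular} if the exchange is possible and there is no nearby bad vertex either before or after it.
By part (a) and Eq.~\eqref{eq:move}, the irregular ones contribute at most $CK(\sqrt D+L^{-2})$ to Eq.~\eqref{eq:heads}.

The exchange is a bijection $\sigma\mapsto\sigma'$ from the states with a regular head at $z$ to those with a regular tail at $z$.
It deforms one arc locally without reconnecting it, so it changes $\varphi(z)$ by at most $C$.
The regular terms at $z$ therefore total at most
\[
(K+1)\sum_\sigma|\mu(\sigma)-\mu(\sigma')|+C(s+r)\le C\left(K\sqrt D+s\right),
\]
by Eq.~\eqref{eq:move}.
Sum over the four choices of $u$.
Adding the non-principal letters, and the incomplete letters next to bad vertices, proves (c). \qed

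\section*{Note on methods}

The use of entropy production to obtain approximate invariance under local moves follows Guo, Papanicolaou and Varadhan \cite{gpv}.
Bounding the growth of a length scale by dissipation is in the spirit of Kohn and Otto \cite{ko}.
Deforming walls by neutral moves until they dissipate is the method of Ref.~\cite{cdn}.

\end{document}
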